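\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\class}{\mathscr{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{{\underline t}}
\newcommand{\us}{{\underline s}}
\newcommand{\ur}{{\underline r}}
\newcommand{\tO}{\widetilde\Omega}

\begin{document}

\title[Rigidity of symplectic billiards via Green's formula]
{Spectral rigidity of axially symmetric symplectic billiards via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fierobe, Sorrentino and Vig, and independently Baracco, Bernardi and Nardi,
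proved that an axially symmetric domain close to an ellipse has no nontrivial
symmetric deformation preserving the area spectrum of its symplectic billiard.
We give a short proof which does not differentiate the deformation. If the
largest symmetric polygons inscribed in two such domains have the same areas,
then by Green's formula the difference of their affine curvatures is orthogonal
to a sequence of explicit functions, and an elementary Fourier estimate shows
that it vanishes. The proof applies to continuous families of $\class^5$ domains,
and shows that these areas determine the domain locally.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{symplectic billiard} of Albers and Tabachnikov \cite{AT} is played in
a strictly convex planar domain $\Omega$. Three boundary points $p_0,p_1,p_2$
are consecutive impacts when the chord $p_0p_2$ is parallel to the tangent at
$p_1$. If $\omega$ is the standard area form, closed trajectories are critical
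points of the \emph{action} $\sum_j\omega(p_j,p_{j+1})$, which for a convex
polygon is twice its area.

\subsection{Main results}
The \emph{area spectrum} $\mathcal A(\Omega)$ is the closure of the set of
actions of periodic orbits. Call two domains \emph{equivalent} if an
area-preserving affine map takes one to the other. Equivalent domains have the
same area spectrum, and the rigidity problem is about the converse.

\medskip
\noindent\textbf{Question.} \emph{If the area spectrum stays constant along a
family $(\Omega_\tau)_{\tau\in I}$, where $I$ is an interval containing $0$,
must every $\Omega_\tau$ be equivalent to $\Omega_0$?}
\medskip

Let $\mathcal S$ be the class of bounded, axially symmetric, strictly convex
domains with $\class^5$ boundary. As usual in this subject, strict convexity
means positive curvature. A family is \emph{continuous} if its boundaries have
regular parametrizations depending continuously on $\tau$ in $\class^5$.

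\begin{theorem}[Perturbative result]\label{thm:rigid}
Let $\Omega_0\in\mathcal S$ be sufficiently $\class^5$-close to an ellipse. If
$(\Omega_\tau)_{\tau\in I}$ is a continuous family in $\mathcal S$ with
$\mathcal A(\Omega_\tau)=\mathcal A(\Omega_0)$ for all $\tau$, then every
$\Omega_\tau$ is equivalent to $\Omega_0$.
\end{theorem}

This contains the main theorem of \cite[Theorem 1.1]{FSV}, which concerns smooth
families of $\class^7$ domains with $\Omega_0$ close to an ellipse in
$\class^7$. We deduce it from a statement about two domains. Say that
$\Omega\in\mathcal S$ is \emph{pointed} if an endpoint of an axis of symmetry
has been chosen. Let $A_q(\Omega)$ be twice the largest area of an inscribed
$q$-gon which is symmetric about this axis and has the chosen point as a vertex.

\begin{theorem}[Local uniqueness]\label{thm:unique}
Let $\Omega,\tO\in\mathcal S$ be pointed, and each sufficiently
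$\class^5$-close to an ellipse. If $A_q(\Omega)=A_q(\tO)$ for all $q\ge3$, then
$\Omega$ and $\tO$ are equivalent.
\end{theorem}

Far from ellipses, the same argument leaves finitely many free parameters. Below,
$k$ is the affine curvature as a function of affine arclength from the chosen
point, and $\widehat f_l=\int_0^{2\pi}f(x)\cos lx\,dx$.

\begin{theorem}[Non perturbative result]\label{thm:finite}
For every $K$ there is $N$ with the following property. Among pointed domains of
affine perimeter $2\pi$ with $\|k\|_{\class^1}\le K$, the numbers $A_q$,
$q\ge3$, and $\widehat k_1,\dots,\widehat k_N$ determine the domain up to
equivalence. If the $A_q$ are constant along a family of such domains and
$\tau\mapsto k_\tau\in\class^0$ is differentiable, then $\partial_\tau k_\tau$
lies in a space of dimension at most $N$ depending only on the pointed domain
$\Omega_\tau$.
\end{theorem}

\begin{remark}
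Theorem \ref{thm:finite} is a by-product, and a variant of
\cite[Theorem 1.2]{FSV}. That theorem is phrased in terms of the velocity of the
boundary, and it also asserts that the spaces vary continuously with $\tau$. We
do not address this last point.
\end{remark}

\subsection{Background}
The model for these results is the theorem of De Simoi, Kaloshin and Wei
\cite{DKW} on the length spectrum of symmetric Birkhoff billiards near the
circle. Its symplectic counterpart is due to Fierobe, Sorrentino and Vig
\cite{FSV} and, independently, to Baracco, Bernardi and Nardi \cite{BBN}. For
related rigidity results near ellipses, see \cite{FKS,Ts}.

The proofs in \cite{FSV,BBN} differentiate the actions in $\tau$. This gives
weighted sums of the velocity of the boundary over the impact points. The points
and the weights are then expanded to several orders in $1/q$, the former with
error $O(q^{-4})$. Finally, \cite{FSV} inverts an operator between weighted
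sequence spaces by means of the M\"obius function, while \cite{BBN} estimates
the Fourier coefficients directly.

We take the affine curvature as the unknown instead. The difference between the
actions of corresponding polygons in two domains is then given exactly by one
integration by parts. No linearization is needed, only the leading term of the
impact points is used, and the proof ends with Parseval's identity.

Several ingredients are borrowed. The symmetric maximizing orbits, the use of
Sard's theorem to make their actions constant, and the treatment of the
frequencies $2q,3q,\dots$ as a perturbation of the frequency $q$ come from
\cite{DKW}; the first two were carried over to this setting in \cite{FSV,BBN}.
The idea of testing a difference of potentials against products of solutions
that are close to a trigonometric system is Borg's \cite{Borg}, from the inverse
Sturm--Liouville problem. The linear differential equation for the area cut off
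by a chord is used for comparison theorems by Howard \cite{Howard}. Proposition
\ref{prop:orbits} is a weak form of known estimates \cite{MV,BBN0,BBN,FSV}, in
the spirit of Lazutkin \cite{Laz}. We prove everything we use, apart from
Sard's theorem and textbook facts.

\subsection{Outline of the paper}
Section \ref{sec:def} fixes the notation and makes the statements precise.
Section \ref{sec:compare} compares two domains and proves the theorems.
Appendix \ref{app:ellipse} computes a Fourier series, and Appendix
\ref{app:orbits} estimates the maximizing orbits. Appendix \ref{app:null} shows
that the area spectrum has measure zero. Most of it deals with the closure in
the definition of $\mathcal A(\Omega)$, which Sard's theorem alone does not
control.

\section{Definitions and statements}\label{sec:def}

\subsection{Affine curvature}
Let $\gamma:\RR/L\ZZ\to\partial\Omega$ be a parametrization by affine arclength,
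so that
\[
\omega(\gamma',\gamma'')=1,\qquad \gamma'''=-k\gamma'.
\]
Here $L$ is the affine perimeter and $k$ is the affine curvature. For a
$\class^5$ boundary, $\gamma$ is $\class^4$ and $k$ is $\class^1$. By uniqueness
for linear differential equations, $L$ and $k$ determine $\Omega$ up to
equivalence. A homothety multiplies areas and $L^3$ by the same factor.

Let $\delta(\Omega)=\|k-1\|_{\class^1}$, computed after rescaling $\Omega$ so
that $L=2\pi$. This affine invariant is continuous in the $\class^5$ topology
and vanishes on ellipses. We prove Theorems \ref{thm:rigid} and \ref{thm:unique}
with ``close to an ellipse'' meaning $\delta<\delta_0$, for an absolute constant
$\delta_0$.\footnote{In \cite{FSV}, closeness is also expressed by asking that
$k$ be close to a constant $c>0$. This too makes $\delta$ small: the solution
$\omega(\gamma'(0),\gamma'(t))$ of $y''+ky=0$ has two zeros per period, so $L$
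is close to $2\pi/\sqrt c$ by Sturm comparison.}

All our computations use the function
\[
H(x,t)=\omega\bigl(\gamma'(x),\gamma(t)-\gamma(x)\bigr),
\]
which is positive unless $\gamma(t)=\gamma(x)$. Differentiating twice in $x$
gives
\begin{equation}\label{eq:ode}
\partial_x^2H+k(x)H=1,\qquad H=\partial_xH=0\ \text{ at }x=t.
\end{equation}
In particular $H=1-\cos(t-x)$ when $k\equiv1$. In the other variable,
$\partial_t^3H=-k(t)\partial_tH$, with
$(H,\partial_tH,\partial_t^2H)=(0,0,1)$ at $t=x$. Hence
$\partial_t^4H=-k(x)+O(|t-x|)$, and
\begin{equation}\label{eq:taylor}
H(x,x+h)=\frac{h^2}{2}-\frac{k(x)h^4}{24}+O(|h|^5),\qquad |h|\le L,
\end{equation}
with a constant depending only on bounds for $L$ and $\|k\|_{\class^1}$.

We call $\gamma(0)$ a \emph{base point} if $k$ is even. The endpoints of an axis
of symmetry are base points, and from now on a pointed domain is a domain with a
chosen base point. By \eqref{eq:ode} we then have $H(-x,-t)=H(x,t)$.

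\subsection{Symplectic billiard map and area spectrum}
The phase space consists of the pairs $(t_0,t_1)$ with
$\omega(\gamma'(t_0),\gamma'(t_1))>0$. Write $p_j=\gamma(t_j)$. The billiard map
sends $(t_{j-1},t_j)$ to $(t_j,t_{j+1})$, where $p_{j+1}-p_{j-1}$ is a nonzero
multiple of $\gamma'(t_j)$. The action
$A(\ut)=\sum_{j=0}^{q-1}\omega(p_j,p_{j+1})$ of a closed $q$-gon satisfies
\begin{equation}\label{eq:law}
\partial_jA=\omega\bigl(\gamma'(t_j),p_{j+1}-p_{j-1}\bigr)
=H(t_j,t_{j+1})-H(t_j,t_{j-1}),
\end{equation}
and this vanishes along periodic orbits. The next fact is proved in Appendix
\ref{app:null}.

\begin{proposition}\label{prop:null}
The set $\mathcal A(\Omega)$ has Lebesgue measure zero.
\end{proposition}

\subsection{A family of symmetric orbits}
Let $\Omega$ be pointed. For $q\ge1$, consider the compact convex set
\[
\mathcal P_q=\{\ut:\ 0=t_0\le t_1\le\dots\le t_q=L,\quad t_j+t_{q-j}=L\},
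\]
and put $A_q(\Omega)=\max_{\mathcal P_q}A$. The sets $\mathcal P_1$ and
$\mathcal P_2$ are single points, and $A_1=A_2=0$. We write
$\eps_j=t_{j+1}-t_j$ for the gaps.

For $a\le b\le a+L$, both $\int_a^bH(x,a)\,dx$ and $\int_a^bH(x,b)\,dx$ equal
twice the area between the arc $\gamma([a,b])$ and its chord. Therefore
\begin{equation}\label{eq:caps}
2|\Omega|-A(\ut)=\sum_{j=0}^{q-1}\int_{t_j}^{t_{j+1}}H(x,t_j)\,dx
=\sum_{j=0}^{q-1}\int_{t_j}^{t_{j+1}}H(x,t_{j+1})\,dx .
\end{equation}

\begin{lemma}\label{lem:orbit}
For $q\ge3$, every maximizer of $A$ on $\mathcal P_q$ has positive gaps and is a
periodic orbit. In particular $A_q(\Omega)\in\mathcal A(\Omega)$.
\end{lemma}

\begin{proof}
All gaps are less than $L$, since $A_q>0$. By symmetry
$\partial_{q-j}A=-\partial_jA$. So $\partial_jA=0$ for $j=0$ and $j=q/2$, and
for $0<j<q/2$ moving $t_j$ together with its mirror image changes $A$ at the
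rate $2\partial_jA$. If some gap vanished, there would be $0<j<q/2$ with exactly
one of $\eps_{j-1},\eps_j$ equal to zero. By \eqref{eq:law}, moving $t_j$ into
the other gap would increase $A$. So the gaps are positive, and
$\partial_jA=0$ for all $j$.

As $p_{j-1},p_j,p_{j+1}$ are distinct and in cyclic order, $p_{j+1}-p_{j-1}$ is
a positive multiple of $\gamma'(t_j)$. Thus
$\omega(\gamma'(t_{j-1}),\gamma'(t_j))$ has the sign of
$H(t_{j-1},t_{j+1})>0$, and $(t_{j-1},t_j)$ lies in the phase space.
\end{proof}

Here is all we need to know about these orbits. The proof is in Appendix
\ref{app:orbits}.

\begin{proposition}\label{prop:orbits}
Let $L=2\pi$ and $\|k\|_{\class^1}\le K$. Every maximizer $\ut\in\mathcal P_q$
satisfies
\[
t_j=\frac{2\pi j}{q}+O(q^{-2}),\qquad
A(\ut)=2|\Omega|-\frac{L^3}{6q^2}+O(q^{-4}),
\]
with constants depending only on $K$.
\end{proposition}

By rescaling, the second formula holds for any $L$. So the sequence
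$(A_q(\Omega))_{q\ge3}$ determines the area and the affine perimeter of
$\Omega$.

\section{Comparison of two domains}\label{sec:compare}

Let $\Omega$ and $\tO$ be pointed domains of affine perimeter $2\pi$. Objects
attached to $\tO$ carry a tilde.

\subsection{Green's formula}
For $\ut\in\mathcal P_q$, define a continuous function on $[0,2\pi]$ by
\[
W_\ut(x)=H(x,t_j)\,\widetilde H(x,t_{j+1}),\qquad t_j\le x\le t_{j+1}.
\]

\begin{proposition}\label{prop:green}
If $|\Omega|=|\tO|$, then for every $\ut\in\mathcal P_q$,
\[
\widetilde A(\ut)-A(\ut)=\int_0^{2\pi}(\widetilde k-k)\,W_\ut\,dx .
\]
\end{proposition}

\begin{proof}
On $[t_j,t_{j+1}]$, put $u=H(\cdot,t_j)$ and $v=\widetilde H(\cdot,t_{j+1})$. By
\eqref{eq:ode},
\[
(\widetilde k-k)uv=u(1-v'')-v(1-u'')=u-v+(u'v-uv')'.
\]
The function $u'v-uv'$ vanishes at both ends, since $u=u'=0$ at $t_j$ and
$v=v'=0$ at $t_{j+1}$. Integrate, sum over $j$, and use \eqref{eq:caps}.
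\end{proof}

A \emph{$q$-th kernel} of the pair $(\Omega,\tO)$ is a function $W_q=W_\us$,
where $\us$ lies on a segment in $\mathcal P_q$ joining a maximizer of $A$ to a
maximizer of $\widetilde A$.

\begin{corollary}\label{cor:orth}
Suppose that $A_q(\Omega)=A_q(\tO)$ for all $q\ge3$. Then for every $q\ge1$
there is a $q$-th kernel with $\int_0^{2\pi}(\widetilde k-k)W_q\,dx=0$.
\end{corollary}

\begin{proof}
The areas agree by Proposition \ref{prop:orbits}, and the hypothesis holds
trivially for $q=1,2$. The function $\widetilde A-A$ is $\le0$ at a maximizer of
$A$ and $\ge0$ at a maximizer of $\widetilde A$. So it vanishes somewhere on the
segment between them, and Proposition \ref{prop:green} applies there.
\end{proof}

\subsection{Domains close to ellipses}
When $k=\widetilde k=1$, both domains are equivalent to the unit disc. By Lemma
\ref{lem:orbit}, each vertex of a maximizer in the disc bisects the arc between
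its neighbours. So the only maximizer is the regular polygon $\ur$, with
$r_j=2\pi j/q$. The corresponding kernel $W_q^\circ$ is the $2\pi/q$-periodic
function equal to $(1-\cos x)(1-\cos(2\pi/q-x))$ on $[0,2\pi/q]$. Its Fourier
series, computed in Appendix \ref{app:ellipse}, has the following form.

\begin{proposition}\label{prop:ellipse}
For every $q\ge1$,
\[
W_q^\circ(x)=c_q\sum_{m\ge1}\lambda_{q,m}(1-\cos mqx),
\]
where $c_q\ge q^{-4}$, $\lambda_{q,1}=1$ and $|\lambda_{q,m}|\le m^{-2}$.
\end{proposition}

For any choice of kernels of $(\Omega,\tO)$, put
$\eta_q=q^4\|W_q-W_q^\circ\|_\infty$.

\begin{proposition}\label{prop:close}
If $\|k\|_{\class^1},\|\widetilde k\|_{\class^1}\le K$, then $\eta_q\le C(K)/q$.
Moreover, there is $\delta_0>0$ such that $\sum_{q\ge1}\eta_q^2\le1/20$ whenever
$\delta(\Omega),\delta(\tO)<\delta_0$.
\end{proposition}

\begin{proof}
Let $W_q=W_\us$. By Proposition \ref{prop:orbits}, $s_j=r_j+O(q^{-2})$, so all
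gaps are $O(1/q)$ along the segment from $\us$ to $\ur$. Put
\[
Q_\ut(x)=\frac14\sum_j(x-t_j)_+^2\,(t_{j+1}-x)_+^2 .
\]
By \eqref{eq:taylor}, $W_q=Q_\us+O(q^{-6})$ and $W_q^\circ=Q_\ur+O(q^{-6})$. For
fixed $x$, the function $Q_\ut(x)$ is $\class^1$ in $\ut$. At most one term of
the sum contributes to its gradient, which is therefore $O(q^{-3})$ along that
segment. Hence $Q_\us-Q_\ur=O(q^{-5})$, which proves the first claim.

Now fix $q$ and let $\delta(\Omega),\delta(\tO)\to0$. By \eqref{eq:ode}, $H$ and
$\widetilde H$ tend uniformly to $1-\cos(t-x)$. By \eqref{eq:caps}, the
maximizers of $A$ and $\widetilde A$ then tend to the unique maximizer $\ur$ of
the disc. So $\eta_q\to0$. Since $\eta_q\le C/q$, dominated convergence gives
$\sum\eta_q^2\to0$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $N\ge0$ satisfy $\sum_{q>N}\eta_q^2\le1/20$. Let $f$ be a continuous, even,
$2\pi$-periodic function which is orthogonal to $W_q$ for all $q>N$ and has
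$\widehat f_l=0$ for $1\le l\le N$. Then $f=0$.
\end{lemma}

\begin{proof}
For $q>N$ we have $\int fW_q^\circ=\int f(W_q^\circ-W_q)$, so Proposition
\ref{prop:ellipse} gives
\[
\Bigl|\sum_{m\ge1}\lambda_{q,m}\bigl(\widehat f_0-\widehat f_{mq}\bigr)\Bigr|
\le\eta_q\|f\|_{L^1}.
\]
As $\sum_{m\ge2}m^{-2}<2/3$, we have $\sum_m\lambda_{q,m}>1/3$. Letting
$q\to\infty$ and using the Riemann--Lebesgue lemma, we get $\widehat f_0=0$.
Thus
\[
|\widehat f_q|\le\sum_{m\ge2}m^{-2}|\widehat f_{mq}|+\eta_q\|f\|_{L^1},
\qquad q>N.
\]
Let $F=(\sum_{q>N}\widehat f_q^{\,2})^{1/2}$. By Parseval's identity,
$\|f\|_{L^1}\le\sqrt{2\pi}\,\|f\|_{L^2}=\sqrt2\,F$. Taking $\ell^2$ norms over
$q>N$ in the last display gives $F\le\frac23F+\frac1{\sqrt{10}}F$. Since
$\sqrt{10}>3$, it follows that $F=0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Proposition \ref{prop:orbits} the two domains have the same affine perimeter,
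and a common rescaling makes it $2\pi$. By Corollary \ref{cor:orth} and
Proposition \ref{prop:close}, Lemma \ref{lem:complete} applies to
$f=\widetilde k-k$ with $N=0$. Hence $\widetilde k=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The parameters whose domains are equivalent to a given one form a closed set,
because the affine maps taking that domain into a bounded region form a bounded
set. So it suffices to show that the family is constant, up to equivalence, near
each $\tau$ with $\Omega_\tau$ equivalent to $\Omega_0$. We may therefore assume
that $\delta(\Omega_\tau)<\delta_0$ for all $\tau\in I$.

Suppose that base points can be chosen continuously in $\tau$. Then
$\tau\mapsto A_q(\Omega_\tau)$ is continuous. For $q\ge3$ it takes values in the
null set $\mathcal A(\Omega_0)$, by Lemma \ref{lem:orbit} and Proposition
\ref{prop:null}. So it is constant, and Theorem \ref{thm:unique} concludes the
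proof.

It remains to allow for axes that jump. If every $k_\tau$ is constant, all
boundary points are base points and the previous paragraph applies. Otherwise,
note that when $k$ is not constant the base points are finite in number and
equally spaced, half the minimal period of $k$ apart. Let $\tau_0$ minimize
their number. For $\tau$ near $\tau_0$, every base point of $\Omega_\tau$ is
near one of $\Omega_{\tau_0}$, since limits of base points are base points. As
they are equally spaced and no fewer, there is exactly one near each. So a
continuous choice exists near $\tau_0$, and there $\Omega_\tau$ is equivalent to
$\Omega_{\tau_0}$. The same reasoning applies at every parameter whose domain is
equivalent to $\Omega_{\tau_0}$. These parameters thus form an open and closed
set, which is all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose $N$ with $\sum_{q>N}C(K)^2q^{-2}\le1/20$. The first claim follows from
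Corollary \ref{cor:orth} and Lemma \ref{lem:complete}. For the second, say at
$\tau=0$, let $\ut\in\mathcal P_q$ be a maximizer for $\Omega_0$. Proposition
\ref{prop:green} for the pair $(\Omega_0,\Omega_\tau)$ gives
$\int(k_\tau-k_0)W_\ut\le0$. Divide by $\tau$ and let $\tau\to0^\pm$. Then
$\partial_\tau k_\tau|_{\tau=0}$ is orthogonal to the kernel $W_\ut$ of the pair
$(\Omega_0,\Omega_0)$. By Lemma \ref{lem:complete}, the continuous even
functions orthogonal to all these kernels form a space of dimension at most $N$.
\end{proof}

\appendix

\section{The kernels of an ellipse}\label{app:ellipse}

\begin{proof}[Proof of Proposition \ref{prop:ellipse}]
The first two cases are
\[
W_1^\circ=2(1-\cos x)-\tfrac12(1-\cos2x),\qquad
W_2^\circ=\tfrac12(1-\cos2x).
\]
Let $q\ge3$ and $\alpha=\pi/q$. The function $W_q^\circ$ is even and
$2\alpha$-periodic, so only the frequencies $l=mq$ occur. For $|y|\le\alpha$,
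\[
W_q^\circ(\alpha+y)=(\cos y-\cos\alpha)^2
=\tfrac12\cos2y-2\cos\alpha\cos y+\mathrm{const}.
\]
For $l=mq\geq 3$ and $a=0,1,2$, we have
\[
\int_{-\alpha}^{\alpha}\cos(ay)\cos\bigl(l(\alpha+y)\bigr)\,dy
=\frac{2a\sin a\alpha}{a^2-l^2}.
\]
So the coefficient of $\cos lx$ in $W_q^\circ$ is
\[
\frac q\pi\Bigl(\frac{2\sin2\alpha}{4-l^2}-\frac{2\sin2\alpha}{1-l^2}\Bigr)
=-\frac{6q\sin(2\pi/q)}{\pi(l^2-1)(l^2-4)}.
\]
The constant term is fixed by $W_q^\circ(0)=0$. This gives the stated form, with
\[
c_q=\frac{6q\sin(2\pi/q)}{\pi(q^2-1)(q^2-4)}\ge q^{-4},\qquad
0<\lambda_{q,m}=\frac{(q^2-1)(q^2-4)}{(m^2q^2-1)(m^2q^2-4)}\le m^{-4}.
\qedhere
\]
\end{proof}

\section{Estimates of the maximizing orbits}\label{app:orbits}

\begin{proof}[Proof of Proposition \ref{prop:orbits}]
All constants depend only on $K$. Since $H$ is bounded, we may take $q$ large.
By \eqref{eq:taylor} there is $h_0>0$ such that, for $0<|h|\le h_0$,
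\begin{equation}\label{eq:recip}
H(x,x+h)\ge\frac{h^2}4,\qquad
\frac1{H(x,x+h)}=\frac2{h^2}+\frac{k(x)}6+O(|h|).
\end{equation}
Also by \eqref{eq:taylor}, the $j$-th term in \eqref{eq:caps} is
$\eps_j^3/6+O(\eps_j^5)$. So the sum in \eqref{eq:caps} is $O(q^{-2})$ for equal
gaps, and hence for a maximizer. A gap longer than $h_0$ would contribute at
least $h_0^3/12$ to this sum. So all gaps of a maximizer are at most $h_0$.

By Lemma \ref{lem:orbit} and \eqref{eq:law},
$H(t_j,t_j+\eps_j)=H(t_j,t_j-\eps_{j-1})$. Take reciprocals and use
\eqref{eq:recip}. The curvature terms cancel, leaving
\[
|\eps_j^{-2}-\eps_{j-1}^{-2}|\le C(\eps_j+\eps_{j-1}).
\]
The gaps add up to $2\pi$, so any two of the numbers $\eps_j^{-2}$ differ by at
most $4\pi C$. As $2\pi/q$ lies between the smallest and the largest gap,
$\eps_j^{-2}=(q/2\pi)^2+O(1)$. That is, $\eps_j=2\pi/q+O(q^{-3})$. Summing over
$j$ gives the estimate for $t_j$, and substituting in \eqref{eq:caps} gives the
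estimate for $A(\ut)$.
\end{proof}

\section{The size of the area spectrum}\label{app:null}

\begin{proof}[Proof of Proposition \ref{prop:null}]
The billiard map is $\class^3$, by the implicit function theorem. Given $q$,
send $(t_0,t_1)$ to the action of the closed polygon formed by the first $q$
points of its orbit. This is a $\class^3$ function of two variables, and by
\eqref{eq:law} every $q$-periodic point is critical for it. By Sard's theorem,
the actions of periodic orbits form a null set.

We now show that taking the closure adds at most countably many points. Put the
origin inside $\Omega$. Along a periodic orbit, write
$p_{j+1}-p_{j-1}=w_j\gamma'(t_j)$ and
$g_j=\omega(\gamma'(t_j),\gamma'(t_{j+1}))>0$. Then
\[
w_jg_{j-1}=H(t_{j-1},t_{j+1}),\qquad w_jg_j=H(t_{j+1},t_{j-1}),
\]
so $w_j>0$. By \eqref{eq:taylor} and compactness, with
$d=|\gamma(s)-\gamma(t)|$, we have $H(s,t)\asymp d^2$ and
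$|\log H(s,t)-\log H(t,s)|\le Cd$. Here the constants, including those implied
by $\asymp$, depend only on $\Omega$. Hence
\[
g_j\asymp w_j,\qquad |\log g_j-\log g_{j-1}|\le Cw_j .
\]
Moreover,
\[
2A=\sum_{j=1}^q\omega(p_j,p_{j+1}-p_{j-1})
=\sum_{j=1}^qw_j\,\omega\bigl(p_j,\gamma'(t_j)\bigr)\asymp\sum_{j=1}^qw_j .
\]
So on orbits of bounded action, all the $g_j$ and $w_j$ are uniformly comparable
to $g_0$.

Take a sequence of periodic orbits whose actions tend to $a$. We may assume that
$g_0$ converges. If its limit is positive, the periods are bounded and the
orbits stay in a compact part of the phase space. A subsequence then converges
to a periodic orbit of action $a$.

If the limit is zero, then $g_j,w_j\to0$ uniformly in $j$. Since $g_{j-1}\to0$,
we have $p_j=\sigma(p_{j-1})+o(1)$, where $\sigma$ is either the identity or the
involution exchanging boundary points with parallel tangents. Since
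$p_{j+1}-p_{j-1}\to0$, the same $\sigma$ serves for all $j$, and after passing
to a subsequence, for all the orbits. Split
$4A=\sum_{j=1}^{2q}\omega(p_j,p_{j+1}-p_{j-1})$ according to the parity of $j$.
Up to $o(1)$, the two parts are Riemann sums, with mesh tending to zero, for
$\int\omega(\sigma(p),dp)$ along closed loops in $\partial\Omega$ of bounded
length. Thus $4a$ is an integer multiple of
$\oint_{\partial\Omega}\omega(\sigma(p),dp)$, which leaves countably many
possible values.
\end{proof}

\end{document}
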